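\documentclass{amsart}
\usepackage{amssymb, mathtools, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\begin{document}

\title[Poisson statistics for mixing metric graphs]{Poisson statistics for metric graphs with a uniform classical spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

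\begin{abstract}
Tanner's conjecture predicts random matrix statistics for the spectrum of a large metric graph, provided that the spectral gap of the associated Markov chain does not close too quickly. We show that this fails for the Kirchhoff Laplacian even if the gap does not close at all. For every $d\ge3$ we construct simple $d$-regular graphs with a uniform gap whose spectra have Poisson statistics in the limit, for all rationally independent edge lengths of bounded ratio. The eigenfunctions are exponentially localized, so quantum ergodicity fails as well. The proof uses the edge trace formula of Borthwick, Harrell and Jones to split the spectral counting measure into terms that depend only on a small part of the graph.
\end{abstract}

\maketitle

\section{Introduction}

Consider the operator $-d^2/dx^2$, with Kirchhoff vertex conditions, on a compact connected metric graph $G$ with $E$ edges and total length $L$. Write its eigenvalues as $\sigma_j^2$, with $0=\sigma_1<\sigma_2\le\cdots$, and fix real orthonormal eigenfunctions $\psi_j$. The rescaled frequencies
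\[
\hat\sigma_j := L\sigma_j/\pi
\]
have mean spacing one. Kottos and Smilansky \cite{KS} found numerically that on many graphs with rationally independent edge lengths, these numbers are spaced like the eigenvalues of a large random matrix.

The corresponding classical system is a Markov chain on oriented edges. A particle arriving at a vertex of degree $d$ turns back with probability $(1-2/d)^2$ and takes each of the other exits with probability $4/d^2$. Let $M$ be the transition matrix, and let $\Delta(G)$ be one minus the spectral radius of $M$ on functions of mean zero. \emph{Tanner's conjecture} asserts that the spectral statistics converge to those of a Gaussian random matrix ensemble along any sequence of graphs for which
\begin{equation}\label{tanner}
E\,\Delta(G)\to\infty.
\end{equation}
It was formulated in \cite{Tanner} for ensembles of unitary matrices, and it serves as the Bohigas-Giannoni-Schmit conjecture for graphs; see \cite{GS} and \cite[Ch.~6]{BK}.

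The conjecture is supported by non-rigorous supersymmetric calculations, aimed at well-connected graphs. Gnutzmann-Altland \cite{GA} derived the random matrix two-point function when $\Delta\ge E^{-\alpha}$ with $\alpha<1/2$, and Pluha\v r-Weidenm\"uller \cite{PW} derived all correlation functions for a fixed gap. Gnutzmann-Keating-Piotet \cite{GKP} proposed criteria of the same kind for equidistribution of eigenfunctions. Star graphs, the standard exception to both predictions \cite{BKe, BKW}, have $\Delta$ of order $1/E$ and are consistent with the conjecture.

In this paper we disprove the conjecture with graphs for which $\Delta$ is bounded below, so that no slower rate of decay in \eqref{tanner} can repair it. The method comes from the study of the diagonal heat kernel by Borthwick-Harrell-Jones \cite{BHJ}. They show that the average of $\psi_j^2$ at a vertex of degree $d$ is $2/d$ times its average at other points. The same factor controls the transmission of a wave past a vertex.

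\begin{example}\label{stub.ex}
Attach an edge of length $a$ to a point of an infinite line, creating a vertex of degree $3$. An incoming wave $e^{i\sigma x}$ is transmitted with amplitude
\[
t=\frac{2}{2-i\tan\sigma a},
\]
which is also the value of the solution at the vertex. The mean of $\abs{t}^2=4/(4+\tan^2\sigma a)$ over $\sigma$ is $2/3$.
\end{example}

We start from a $d$-regular expander and insert a fixed number $m$ of similar obstacles into each edge. A classical particle crosses such a chain with probability of order $1/m$, and the gap remains uniform. The quantum transmission is exponentially small in $m$, which is enough to produce Anderson localization.

To pass from transmission to the spectrum we use the main idea of \cite{BHJ}, a trace formula for a single edge. If $\psi_j=A_j(e)\cos(\sigma_jx+\phi_j)$ on the edge $e$, then the measure $\frac12\sum_jA_j(e)^2\delta_{\sigma_j}$ is given by a sum over the closed paths through $e$. We show that on our graphs this measure is nearly determined by a neighborhood of $e$. For rationally independent lengths in a fixed interval $[1,\ell_*]$, Theorem~\ref{eigf.thm} then gives
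\[
\limsup_{N\to\infty}\frac1N\sum_{j=2}^N\min\bigl(A_j(e)^2,A_j(e')^2\bigr)\le\frac CL\,e^{-c\dist(e,e')},
\]
with constants independent of the size of the graph. For $e=e'$ the left side equals $2/L$, by \cite[\S4]{BHJ}.

In Theorem~\ref{poisson.thm} we prove that the spectrum becomes Poissonian as the graphs grow. In particular, for each $y>0$,
\[
\text{the density of }\{j:\hat\sigma_{j+1}-\hat\sigma_j>y\}\ \longrightarrow\ e^{-y}.
\]
The gap is estimated in \S\ref{exp.sec}. The counterexample is stated there as Theorem~\ref{main.thm}, followed by its version for matrix ensembles. Our graphs have fixed degree, and we make no claim about complete graphs or other dense families.

\section{Preliminaries}

We use the bond scattering description of the spectrum from \cite{KS}; see also \cite[Ch.~2]{BK}. All graphs are finite and simple, and the edge lengths $\ell=(\ell_e)$ lie in $[1,\ell_*]$. A \emph{bond} is an oriented edge, and $\bar b$ is the reverse of the bond $b$. For a vector $a$ indexed by bonds and a vertex $u$, set
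\begin{equation}\label{S.def}
\psi_a(u):=\frac{2}{\deg u}\sum_{b\text{ ends at }u}a_b,\qquad (Sa)_{\bar b}:=\psi_a(u)-a_b\quad\text{if $b$ ends at }u.
\end{equation}
The matrix $S$ is unitary, and $M_{b'b}=\abs{S_{b'b}}^2$. Let $D(\theta)$ and $\sfL$ be the diagonal matrices with entries $e^{i\theta_e}$ and $\ell_e$, respectively, on both bonds of $e$.

For $\sigma>0$, a solution of $-\psi''=\sigma^2\psi$ on $e$ can be written as
\[
\psi(x)=a_be^{i\sigma(x-\ell_e)}+a_{\bar b}e^{-i\sigma x},
\]
with $x\in[0,\ell_e]$ increasing along $b$. The Kirchhoff conditions are equivalent to $a=D(\sigma\ell)Sa$. On $e$ we have $\abs\psi^2+\sigma^{-2}\abs{\psi'}^2=2(\abs{a_b}^2+\abs{a_{\bar b}}^2)$. An eigenfunction satisfies $\norm{\psi'}=\sigma\norm\psi$, and hence $\norm\psi^2=\langle a,\sfL a\rangle$.

Following Barra-Gaspard \cite{BG}, we allow arbitrary initial phases $\theta\in\bbT^E:=(\bbR/2\pi\mathbb Z)^E$, and define
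\[
U(z):=D(\theta+z\ell)S,\qquad K(z):=(I-U(z))^{-1}.
\]
For $z=x+i\eta$ with $\eta>0$ we have $\norm{U(z)}\le e^{-\eta}$, so that
\begin{equation}\label{K.bd}
\norm{K(z)}\le2/\eta\qquad(0<\eta\le1).
\end{equation}
The same bound holds if $U$ is replaced by a principal submatrix. For real $x$, take a basis of $\ker(I-U(x))$ that is orthonormal with respect to $\langle\cdot,\sfL\,\cdot\rangle$. Define atomic measures on $\bbR$ by
\[
\xi\{x\}:=\dim\ker(I-U(x)),\qquad \mu_e\{x\}:=\sum_a\bigl(\abs{a_b}^2+\abs{a_{\bar b}}^2\bigr),
\]
where $a$ runs over this basis and $b,\bar b$ are the bonds of $e$. Then
\begin{equation}\label{sum.rule}
\xi=\sum_e\ell_e\mu_e.
\end{equation}
Replacing $\theta$ by $\theta+y\ell$ translates these measures by $-y$. For $\theta=0$ we denote them by $\xi^0$ and $\mu_e^0$. On $(0,\infty)$,
\[
\xi^0=\sum_{j\ge2}\delta_{\sigma_j},\qquad\mu_e^0=\frac12\sum_{j\ge2}A_j(e)^2\delta_{\sigma_j}.
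\]
The symbols $\bbE$ and $\bbP$ refer to the uniform distribution of $\theta$.

\section{Edge trace formula with phases}\label{trace.sec}

The edge trace formula of \cite[Thm.~5.2]{BHJ}, which localizes the formula of Roth \cite{Roth}, is stated for the heat kernel. We need a resolvent version that includes the phases. The definitions above, and the results of this section, are valid for any unitary matrix $S$ on the bonds. Set
\[
\Phi_e(z):=K(z)_{bb}+K(z)_{\bar b\bar b}-1=1+\sum_{k=1}^\infty\bigl[(U(z)^k)_{bb}+(U(z)^k)_{\bar b\bar b}\bigr].
\]
The $k$th term is a sum over the closed paths $\gamma$ of $k$ bonds that start on $e$. Each contributes a product of entries of $S$, multiplied by $e^{i\theta(\gamma)+iz\ell(\gamma)}$, where $\theta(\gamma)$ and $\ell(\gamma)$ are the total phase and length.

\begin{proposition}\label{trace.prop}
The measure $\xi$ counts the real zeros of $\det(I-U(z))$ with multiplicity. For $\eta>0$,
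\begin{equation}\label{trace}
\int\frac{\eta}{(x-y)^2+\eta^2}\,d\mu_e(y)=\re\Phi_e(x+i\eta).
\end{equation}
\end{proposition}

\begin{proof}
Fix $x\in\bbR$ and let $\Pi$ be the orthogonal projection onto $\ker(I-U(x))$. Since $U(x)$ is unitary, $I-U(x)$ preserves the orthogonal complement and is invertible there. We have $U(x+\varepsilon)=e^{i\varepsilon\sfL}U(x)$. The off-diagonal blocks of $I-U(x+\varepsilon)$ are therefore $O(\varepsilon)$, and its block on the kernel is $-i\varepsilon\Pi\sfL\Pi+O(\varepsilon^2)$. Taking a Schur complement shows that the determinant vanishes to order $\xi\{x\}$, and that
\begin{equation}\label{residue}
K(x+\varepsilon)=\frac i\varepsilon\sum_aaa^*+O(1).
\end{equation}

The identity
\begin{equation}\label{positive}
K+K^*-I=K^*(I-U^*U)K
\end{equation}
shows that $\re\Phi_e$ is nonnegative in the upper half-plane and vanishes on $\bbR$ away from the poles. It is bounded as $\eta\to\infty$. By the Herglotz representation it has the form \eqref{trace}, for a measure carried by the poles. The mass at $x$ is $\lim_{\eta\to0}\eta\re\Phi_e(x+i\eta)$, which is $\mu_e\{x\}$ by \eqref{residue}.
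\end{proof}

\begin{corollary}\label{avg.cor}
If $J$ is an interval with $\abs J\le1$, then $\mu_e(J)\le10$. The average of $\mu_e$ over the single phase $\theta_e$, with all other phases fixed, is $dx/\pi$. In particular $\bbE\,\xi=L\,dx/\pi$.
\end{corollary}

\begin{proof}
For the first claim, take $x\in J$ and $\eta=1$ in \eqref{trace} and use \eqref{K.bd}. Every non-trivial path in $\Phi_e$ carries a positive power of $e^{i\theta_e}$, so the average of $\Phi_e$ is $1$. The second claim follows because a measure is determined by its Poisson integral.
\end{proof}

Averages along the spectrum are converted to averages over $\theta$ by the argument of \cite{BG, BW}.

\begin{lemma}\label{erg.lemma}
Suppose that the lengths are rationally independent. If $J$ is a finite union of bounded intervals and $F$ is continuous on $\bbR^E$, then
\[
\lim_{T\to\infty}\frac1T\int_0^TF\bigl((\mu^0_e(J+y))_e\bigr)\,dy=\bbE\,F\bigl((\mu_e(J))_e\bigr).
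\]
\end{lemma}

\begin{proof}
The right side of \eqref{trace} is continuous in $\theta$. Together with the uniform bound in Corollary~\ref{avg.cor}, this shows that $\mu_e$ is vaguely continuous in $\theta$. Thus $\mu_e(J)$ is bounded, and it is continuous at each $\theta$ for which $\xi(\partial J)=0$, that is, almost everywhere. The claim follows from the equidistribution of $y\mapsto y\ell$ in $\bbT^E$.
\end{proof}

We will also need interlacing under a change of rank one.

\begin{lemma}\label{rank.lemma}
Let $S'=S(I-(1-\zeta)qq^*)$, where $\norm q=\abs\zeta=1$, and let $\xi'$ be the corresponding counting measure. Then $\xi(J)\le\xi'(J)+1$ for every bounded interval $J$.
\end{lemma}

\begin{proof}
For $\zeta\ne1$,
\[
\frac{\det(I-U')}{\det(I-U)}=\frac{1-\zeta}2\left[\langle q,(2K-I)q\rangle+\frac{1+\zeta}{1-\zeta}\right].
\]
By \eqref{positive}, the bracket is a meromorphic function with positive real part in the upper half-plane and imaginary values on $\bbR$. The real zeros and poles of such a function are simple and alternate.
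\end{proof}

If $\zeta=-1$ and $q$ is the normalized indicator of the bonds ending at $u$, then the rule \eqref{S.def} at $u$ becomes $(S'a)_{\bar b}=-a_b$. This is the Dirichlet condition, which decouples the edges at $u$.

\section{Transmission along a chain}\label{chain.sec}

Fix $d\ge3$. We first define a \emph{block}, a connected graph with a root of degree $d-2$ and all other degrees equal to $d$. If $d$ is even, delete $(d-2)/2$ disjoint edges from the complete graph on $d+1$ vertices. If $d$ is odd, take the complete graph on $d+2$ vertices and delete the edges of a path through $d$ of them, along with the edge joining the other two. In each case exactly $d-2$ vertices now have degree $d-1$, and we join these to a new root vertex. The block contains a triangle.

Let $\Gamma$ be any connected $d$-regular graph, with $n$ vertices, and let $m\ge2$. Replace each edge $vv'$ of $\Gamma$ by a path $v,u_1,\dots,u_m,v'$, and attach a block by its root to each $u_i$. The resulting graph $G=\Gamma[m]$ is simple, connected and $d$-regular. The edges $u_iu_{i+1}$ are called \emph{links}. The links and blocks between $v$ and $v'$ form a \emph{chain}. The $d$ edges of $G$ at a vertex $v$ of $\Gamma$ form the \emph{star} of $v$. The stars and chains partition the edges of $G$.

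Fix $z$ with positive imaginary part. Prescribe the values of $a$ on the two bonds entering a chain, and solve $a=U(z)a$ on the bonds of the chain. The solution is unique because $\norm{U(z)}<1$. The values of $Sa$ on the two bonds leaving the chain are the outgoing amplitudes. Scattering at each vertex is unitary and propagation along a bond does not increase the modulus, so the $2\times2$ matrix taking incoming to outgoing amplitudes is a contraction. Its diagonal entries are the reflection amplitudes, and its off-diagonal entries are the transmission amplitudes. The same definitions apply to any segment $u_i,\dots,u_k$ of a chain, with its blocks.

The next proof combines the factor $2/d$ of \cite{BHJ} with the random phase composition of Anderson-Thouless-Abrahams-Fisher \cite{ATAF}.

\begin{proposition}\label{chain.prop}
There are absolute constants $s,\kappa\in(0,1)$ such that the transmission amplitude $\tau$ of a chain, in either direction, satisfies $\bbE\abs\tau^s\le\kappa^m$.
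\end{proposition}

\begin{proof}
Consider first one vertex $u_i$ with its block, and incoming amplitudes $a_\pm$. By \eqref{S.def}, the solution on the block depends only on $a_++a_-$. Hence $\psi_a(u_i)=t_i(a_++a_-)$ for some $t_i$, and the transmission and reflection amplitudes are $t_i$ and $t_i-1$. Taking $a_+=a_-$, the contraction property gives $\abs{2t_i-1}\le1$, or equivalently $\abs{t_i}^2\le\re t_i$.

The Neumann series expresses $t_i$ as a sum over paths in the block from $u_i$ to itself, as in \cite[Prop.~2.1]{BHJ}. The trivial path contributes $2/d$ and the others have mean zero. Thus $\bbE\abs{t_i}^2\le2/d$, and so
\begin{equation}\label{t.bd}
\bbE\abs{t_i}^s\le(2/3)^{s/2}\qquad(0<s<1).
\end{equation}

Let $\tau_i$ be the transmission amplitude of the segment $u_1,\dots,u_i$ for a wave entering at $u_1$, and let $\rho_i$ be its reflection amplitude at the other end. If $e$ is the link $u_iu_{i+1}$ and $w=e^{i(\theta_e+z\ell_e)}$, then summing over the reflections on $e$ gives
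\[
\tau_{i+1}=\frac{\tau_i\,w\,t_{i+1}}{1-w^2\rho_i(t_{i+1}-1)}.
\]
Here only $w$ depends on $\theta_e$, and $\abs{w^2\rho_i(t_{i+1}-1)}<1$. Circular means of the modulus of a holomorphic function increase with the radius. The average of $\abs{\tau_{i+1}}^s$ over $\theta_e$ is therefore at most $c_s\abs{\tau_it_{i+1}}^s$, where
\[
c_s:=\frac1{2\pi}\int_0^{2\pi}\abs{1-e^{i\phi}}^{-s}\,d\phi\ge1.
\]
Since $\tau_i$ and $t_{i+1}$ are independent, \eqref{t.bd} gives the stated bound with $\kappa=(2/3)^{s/2}c_s$. Finally, $\log\abs{1-e^{i\phi}}$ has mean zero, so $c_s=1+O(s^2)$ and $\kappa<1$ for small $s$.
\end{proof}

\section{Locality of the edge measures}

We now apply the fractional moment method of Aizenman-Molchanov \cite{AM}, in the self-avoiding walk form described by Hundertmark \cite{Hund}. It was extended to unitary operators close to a decoupled one by Hamza-Joye-Stolz \cite{HJS} and, on trees, by Hamza-Joye \cite{HJ}. Those results already give reason to doubt \eqref{tanner} when the scattering matrices can be tuned freely. The Kirchhoff matrices have no such parameter, and Proposition~\ref{chain.prop} takes its place. For localization on metric chains and lattices, see \cite{SS, KP}.

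For a set $X$ of vertices of $\Gamma$, let $\Lambda(X)\subset G$ consist of the stars of the vertices in $X$ and the chains with both ends in $X$. We regard it as a metric graph with its own Kirchhoff conditions, including those at any free ends of the stars. A superscript $\Lambda$ marks the measures of such a subgraph, and $\abs\Lambda$ is its number of edges. For $v,v'\in X$, let $K_{vv'}$ be the submatrix of $K$ whose rows and columns are the bonds of the stars of $v$ and $v'$.

\begin{lemma}\label{saw.lemma}
There exist $m_0$ and $C$, depending only on $d$, such that for $m\ge m_0$ the matrix $K(z)$ of any $\Lambda(X)$ satisfies
\[
\sum_{v'\in X:\ \dist_\Gamma(v,v')\ge r}\bbE\norm{K_{vv'}}^s\le Cd^{-210r},
\]
for all $v\in X$, $r\ge0$ and $\operatorname{Im}z>0$.
\end{lemma}

\begin{proof}
Let $\calA$ and $\calC$ be the sets of star bonds and chain bonds. Then $K_{\calA\calA}=(I-W)^{-1}$, where
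\[
W:=U_{\calA\calA}+U_{\calA\calC}(I-U_{\calC\calC})^{-1}U_{\calC\calA}.
\]
If $a'=(I-U_{\calC\calC})^{-1}U_{\calC\calA}a$, then $U$ maps $(a,a')$ to $(Wa,a')$. This shows that $\norm W\le\norm U<1$. The phase of a star edge enters $W$ only as a factor on its own two rows. For $v\ne v'$, the submatrix $W_{vv'}$ vanishes unless a chain joins $v$ and $v'$. In that case its norm is independent of the star phases and is at most $\abs\tau$ for that chain.

For $X'\subset X$, let $K^{X'}:=(I-W_{X'X'})^{-1}$, where $W_{X'X'}$ is the restriction to the stars of $X'$. We claim that, for $v\in X'$, the average of $\norm{K^{X'}_{vv}}^s$ over the phases of the star of $v$ is at most a constant $C_0=C_0(d)$. Multiply the rows of that star by $\zeta$, with $\abs\zeta\le1$, and let $q$ be a unit vector supported on the star. Then $f(\zeta)=\langle q,K^{X'}q\rangle$ is holomorphic, $f(0)=1$, and $\re f>0$ by \eqref{positive}. Since $\cos(\pi s/2)\abs f^s\le\re f^s$, the mean of $\abs f^s$ over $\abs\zeta=1$ is at most $1/\cos(\pi s/2)$. A common shift of the phases preserves their distribution, so the claim follows by polarization.

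For distinct $v,v'\in X'$, block inversion gives
\[
K^{X'}_{vv'}=K^{X'}_{vv}\sum_{u\in X'\setminus\{v\}}W_{vu}K^{X'\setminus\{v\}}_{uv'},
\]
and the last factor does not involve the phases of the star of $v$. Take $s$th powers of norms, average over those phases, and iterate. The average of $\norm{K_{vv'}}^s$ over all star phases is then at most
\[
\sum_{v=v_0,\dots,v_k=v'}C_0^{k+1}\prod_{i=1}^k\norm{W_{v_{i-1}v_i}}^s,
\]
where the sum is over self-avoiding walks in $X$. Such a walk crosses distinct chains, so the product has mean at most $\kappa^{mk}$ by Proposition~\ref{chain.prop}. There are at most $d^k$ walks of length $k$ from $v$. It suffices to choose $m_0\ge2$ with $dC_0\kappa^{m_0}\le d^{-210}$.
\end{proof}

From now on we fix $m\ge m_0$. The constants $C,c>0$ may depend on $d$, $m$ and $\ell_*$, but not on $\Gamma$ or the individual lengths. Both $E$ and $L$ are comparable to $n$.

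To each edge $e$ of $G$ assign a vertex $v(e)$ of $\Gamma$, either the center of its star or one end of its chain. Set
\[
r(e,e'):=\dist_\Gamma(v(e),v(e')).
\]
For an integer $R\ge1$, let $X_R(e)$ be the ball of radius $R$ about $v(e)$ in $\Gamma$, and let $\Lambda_R(e):=\Lambda(X_R(e))$. This subgraph contains $e$, and each of its edges $e'$ satisfies $r(e,e')\le R$. At most $Cd^R$ edges satisfy this inequality. We abbreviate $\mu_e^{\Lambda_R(e)}$ to $\mu_e^{(R)}$.

\begin{proposition}\label{local.prop}
If $\Lambda=\Lambda(X)$ with $X\supset X_R(e)$, and $J$ is an interval with $\abs J\le1$, then
\[
\bbE\,\abs{\mu_e^\Lambda(J)-\mu_e^{(R)}(J)}\le Cd^{-30R}.
\]
In particular this holds for $\Lambda=G$.
\end{proposition}

\begin{proof}
Let $U,K$ belong to $\Lambda$ and $U',K'$ to $\Lambda_R(e)$, with $U'$ extended by zero, at a point $z=x+i\eta$ with $0<\eta\le1$. Then $K-K'=K'(U-U')K$. A row of $U-U'$ indexed by a bond of $\Lambda_R(e)$ vanishes unless that bond starts at a free end. Such a bond lies in the star of a vertex $v'$ at distance $R$ from $v=v(e)$. For a bond $b$ of $e$, \eqref{K.bd} thus gives
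\[
\abs{K_{bb}-K'_{bb}}\le\frac4\eta\sum_{\dist_\Gamma(v,v')=R}\norm{K'_{bv'}},
\]
where $K'_{bv'}$ is the part of row $b$ on the star of $v'$.

If $e$ is a star edge, then $\norm{K'_{bv'}}\le\norm{K'_{vv'}}$. If $e$ lies in the chain from $v$ to $u$, then the identity $K'_{\calC\calA}=(I-U'_{\calC\calC})^{-1}U'_{\calC\calA}K'_{\calA\calA}$ gives
\[
\norm{K'_{bv'}}\le\frac2\eta\bigl(\norm{K'_{vv'}}+\norm{K'_{uv'}}\bigr).
\]
By \eqref{K.bd}, each norm on the right is at most $2/\eta$ times its $s$th power. Lemma~\ref{saw.lemma}, with $r=R-1$, now yields
\begin{equation}\label{Phi.diff}
\bbE\,\abs{\Phi_e(z)-\Phi'_e(z)}\le C\eta^{-3}d^{-210R},
\end{equation}
where $\Phi_e'$ is the path sum for $\Lambda_R(e)$.

Let $\chi$ be the convolution of $1_J$ with $\eta/\pi(y^2+\eta^2)$. By \eqref{trace},
\[
\int\chi\,d\mu_e^\Lambda=\frac1\pi\int_J\re\Phi_e(x+i\eta)\,dx,
\]
and likewise for $\mu_e^{(R)}$. Translation by $y$ changes $1_J$ by at most $2\abs y^{1/2}$ in $L^1$, so $\norm{\chi-1_J}_{L^1}\le C\eta^{1/2}$. Both measures have mean $dx/\pi$. By \eqref{Phi.diff}, the quantity to be estimated is at most $C\eta^{1/2}+C\eta^{-3}d^{-210R}$. Take $\eta=d^{-60R}$.
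\end{proof}

\section{Eigenfunction localization}\label{eigf.sec}

Brammall-Winn \cite{BrW} proved quantum ergodicity for regular expanders with few short cycles, under vertex conditions that forbid back-scattering. On $\Gamma[m]$, Proposition~\ref{local.prop} implies that the measures of distant edges have almost no mass in common. Let $\mu_e\wedge\mu_{e'}$ be the measure whose mass at $x$ is $\min(\mu_e\{x\},\mu_{e'}\{x\})$.

\begin{lemma}\label{overlap.lemma}
For each pair of edges $e,e'$ there is an interval $J_0=[0,h)$, with $0<h\le1$, such that
\begin{equation}\label{min.bd}
\bbE\min\bigl(\mu_e(J_0),\mu_{e'}(J_0)\bigr)\le Ch\,d^{-7r(e,e')}.
\end{equation}
For every Borel set $J$,
\begin{equation}\label{wedge.bd}
\bbE\,(\mu_e\wedge\mu_{e'})(J)\le C\abs Jd^{-7r(e,e')}.
\end{equation}
\end{lemma}

\begin{proof}
If $r=r(e,e')\le2$, take $h=1$. Otherwise let $R=\lfloor(r-1)/2\rfloor$. The subgraphs $\Lambda_R(e)$ and $\Lambda'=\Lambda_R(e')$ have no common edge, so their measures are independent. Since $\mu_{e'}^{(R)}(J_0)$ vanishes unless $\xi^{\Lambda'}(J_0)\ge1$, Corollary~\ref{avg.cor} gives
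\[
\bbE\min\bigl(\mu^{(R)}_e(J_0),\mu^{(R)}_{e'}(J_0)\bigr)\le\bbE\,\mu_e^{(R)}(J_0)\ \bbE\,\xi^{\Lambda'}(J_0)\le Ch^2d^R.
\]
Returning to $G$ adds an error $Cd^{-30R}$, by Proposition~\ref{local.prop}. The choice $h=d^{-15R}$ proves \eqref{min.bd}. The measure $\bbE(\mu_e\wedge\mu_{e'})$ is translation invariant, and its value on $J_0$ is bounded by \eqref{min.bd}. This proves \eqref{wedge.bd}.
\end{proof}

\begin{theorem}\label{eigf.thm}
Let $G=\Gamma[m]$ have rationally independent lengths in $[1,\ell_*]$. For all edges $e,e'$,
\[
\limsup_{N\to\infty}\frac1N\sum_{j=2}^N\min\bigl(A_j(e)^2,A_j(e')^2\bigr)\le\frac CL\,d^{-7r(e,e')}\le\frac{C'}L\,e^{-c\dist_G(e,e')}.
\]
\end{theorem}

\begin{proof}
With $J_0$ as in Lemma~\ref{overlap.lemma},
\[
\sum_{0<\sigma_j\le T}\min\bigl(A_j(e)^2,A_j(e')^2\bigr)\le\frac2h\int_{-h}^T\min\bigl(\mu_e^0(J_0+y),\mu_{e'}^0(J_0+y)\bigr)\,dy.
\]
Apply Lemma~\ref{erg.lemma} and \eqref{min.bd}, and divide by $\#\{\sigma_j\le T\}\sim LT/\pi$. The second inequality holds because $\dist_G(e,e')\le C(r(e,e')+1)$.
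\end{proof}

\begin{corollary}\label{qe.cor}
Under the same hypotheses, if $n$ is large then there is a function $f:G\to\{\pm1\}$, constant on each edge, such that
\[
\limsup_{N\to\infty}\frac1N\sum_{j=1}^N\left(\int_Gf\psi_j^2-\frac1L\int_Gf\right)^2\ge c.
\]
\end{corollary}

\begin{proof}
For $j\ge2$ set $p_j(e)=\ell_eA_j(e)^2/2$. Then $\sum_ep_j(e)=1$ and $\int_e\psi_j^2=p_j(e)+O(1/\sigma_j)$. By Theorem~\ref{eigf.thm},
\[
\limsup_{N\to\infty}\frac1N\sum_{j=2}^N\ \sum_{r(e,e')>r_0}p_j(e)p_j(e')\le C\sum_{r>r_0}d^{-6r},
\]
which is at most $1/2$ for a suitable constant $r_0$. The sum over the remaining pairs is at most $Cd^{r_0}\sum_ep_j(e)^2$. Hence
\[
\liminf_{N\to\infty}\frac1N\sum_{j=2}^N\sum_ep_j(e)^2\ge2c
\]
for some $c>0$. The mean of $\bigl(\sum_ef(e)(p_j(e)-\ell_e/L)\bigr)^2$ over all choices of signs $f(e)$ is at least $\sum_ep_j(e)^2-2\ell_*/L$. For large $n$, one of these finitely many choices satisfies the claim.
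\end{proof}

\section{Eigenvalue statistics}\label{poisson.sec}

For the Anderson model, Minami \cite{Minami} derived Poisson statistics from localization and a bound on close pairs of eigenvalues. His division into independent boxes is not available on an expander. Geisinger \cite{Geis} overcame this for random Schr\"odinger operators on regular graphs with the Chen-Stein method \cite{Chen}, which we also use.

The pair bound needs a new argument, because each phase $\theta_e$ is a perturbation of rank two. We use the interlacing idea of Combes-Germinet-Klein \cite{CGK} at the root of a block, together with the following result of Berkolaiko-Liu \cite[Thm.~3.6]{BL}.

\begin{theorem}[Berkolaiko-Liu]\label{BL.thm}
Consider a finite connected graph with no loops and no vertices of degree two. For a residual set of edge lengths, the spectrum of the Kirchhoff Laplacian is simple and no eigenfunction vanishes at a vertex.
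\end{theorem}

It follows that, for a dense set of lengths, no eigenfunction of an isolated block vanishes at the root. When $d=4$ the root has degree two. In that case we apply the theorem with the root suppressed, and then place the root outside the countable set of zeros of eigenfunctions on its edge.

\begin{lemma}\label{density.lemma}
Let $P$ be the edge set of a block or of a single link in $\Lambda=\Lambda(X)$, and let $e\in P$. There is a probability density $g_e$ on $\bbT^P$, depending only on $d$ and the position of $e$ in $P$, such that
\[
\bbE\int_J1_B(\theta_P+x\ell_P)\,d\mu_e^\Lambda(x)=\frac{\abs J}\pi\int_Bg_e
\]
for all intervals $J$ and Borel sets $B\subset\bbT^P$. For a link, $g_e$ is bounded.
\end{lemma}

\begin{proof}
Let $S_P$ be the principal submatrix of $S$ on the bonds of $P$, and set
\[
Z:=\{\phi\in\bbT^P:\det(I-D(\phi)S_P)=0\}.
\]
We first show that almost every line $\theta_P+\bbR\ell_P$ misses $Z$. For a link, $\norm{S_P}=1-2/d$, so $Z$ is empty.

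For a block, suppose that $D(\phi)S_Pa=a\ne0$. Since $S$ is unitary, $Sa$ has no component outside $P$. The amplitudes arriving at the root therefore sum to zero. If $\phi=\sigma\ell'$ for some $\sigma>0$ and positive lengths $\ell'$, then $a$ defines an eigenfunction of the isolated block that vanishes at the root.

Suppose that the real algebraic set $Z$ contains a piece of smooth hypersurface. By adding a suitable vector in $2\pi\mathbb Z^P$, we can lift a small part of it to the positive orthant so that it is transverse to the radial direction. The cone over this lift contains an open set of lengths $\ell'$, each with an eigenfunction vanishing at the root. This contradicts Theorem~\ref{BL.thm}. Hence $Z$ is a finite union of manifolds of codimension at least two, and $Z+\bbR\ell_P$ has measure zero.

For $\phi\notin Z$ define
\[
g_e(\phi):=\re\sum_{b'\in\{b,\bar b\}}\bigl[(I-D(\phi)S_P)^{-1}\bigr]_{b'b'}-1.
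\]
Averaging $\Phi_e$ over the phases outside $P$ removes exactly the paths that leave $P$. For almost every $\theta_P$, the resulting function continues analytically across $\bbR$, with real part $g_e(\theta_P+x\ell_P)$ there. By \eqref{trace}, the conditional mean of $\mu_e^\Lambda$ given $\theta_P$ is $g_e(\theta_P+x\ell_P)\,dx/\pi$. Integrating over $\theta_P$ proves the formula, and $B=\bbT^P$ gives $\int g_e=1$.
\end{proof}

\begin{proposition}\label{pair.prop}
There is a function $\omega$, depending only on $d$, $m$ and $\ell_*$, with $\omega(t)\to0$ as $t\to0$, such that the following holds. If $\Lambda=\Lambda_R(e)$ and $J$ is an interval with $\abs J\abs\Lambda\le1$, then
\[
\bbE\bigl[\mu_e^\Lambda(J)\,(\xi^\Lambda(J)-1)_+\bigr]\le\abs J\,\omega(\abs J\abs\Lambda).
\]
\end{proposition}

\begin{proof}
Drop the superscript $\Lambda$ and set $h=\abs J$ and $t=h\abs\Lambda$. For each edge $f$ of $\Lambda$ let
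\[
Q_f:=h^{-1}\,\bbE\bigl[\mu_f(J)(\xi(J)-1)_+\bigr].
\]

Suppose first that $f$ lies in a block $P$. A Dirichlet condition at the root separates $P$ from the rest of $\Lambda$. If $\xi_1$ and $\xi_2$ are the counting measures of these two parts, then $(\xi(J)-1)_+\le\xi_1(J)+\xi_2(J)$ by Lemma~\ref{rank.lemma}. Since $\xi_2$ does not depend on $\theta_f$, Corollary~\ref{avg.cor} gives
\begin{equation}\label{rest.bd}
\bbE[\mu_f(J)\xi_2(J)]=\frac h\pi\,\bbE\,\xi_2(J)\le Cht.
\end{equation}
Let $Z_1\subset\bbT^P$ be the zero set of $\det(I-D(\phi)S_1)$, where $S_1$ is the matrix of the block with Dirichlet root. This determinant is a trigonometric polynomial with mean one, so $Z_1$ is a closed null set. We have $\xi_1(J)\le C$. If $\xi_1(J)\ne0$, then $\theta_P+x\ell_P$ is within $Ch\le Ct$ of $Z_1$ for every $x\in J$. Lemma~\ref{density.lemma} now gives
\[
Q_f\le\omega_1(t):=Ct+C\max_{f'\in P}\int_{\dist(\phi,Z_1)\le Ct}g_{f'},
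\]
and $\omega_1(t)\to0$ by dominated convergence.

For the other edges we compare amplitudes. Let $a=U(x)a$, write $\phi=\theta+x\ell$, and set $w(f)=\abs{a_b}^2+\abs{a_{\bar b}}^2$ for the bonds $b,\bar b$ of $f$. If $b$ ends at $u$, then \eqref{S.def} reads
\begin{equation}\label{vertex.eq}
a_b+e^{-i\phi_f}a_{\bar b}=\psi_a(u).
\end{equation}
In particular $\abs{\psi_a(u)}^2\le2w(f)$ for every edge $f$ at $u$.

Let $f$ be a link, and choose block edges $f_1,f_2$ at its two ends. Solving the two equations \eqref{vertex.eq} for $a_b$ and $a_{\bar b}$ gives
\[
w(f)\sin^2\phi_f\le2w(f_1)+2w(f_2).
\]
The atoms with $\abs{\sin\phi_f}\ge\varepsilon$ thus contribute at most $4\varepsilon^{-2}\omega_1(t)$ to $Q_f$. By Lemma~\ref{density.lemma}, the other atoms in $J$ have expected $\mu_f$-mass at most $C\varepsilon h$. Dirichlet conditions at both ends of $f$ give $\xi(J)\le C+\xi_3(J)$, where $\xi_3$ is the counting measure of the part complementary to $f$. The bound \eqref{rest.bd} also applies to $\xi_3$. Therefore
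\[
Q_f\le4\varepsilon^{-2}\omega_1(t)+C\varepsilon+Ct,
\]
and we take $\varepsilon=\omega_1(t)^{1/3}$.

It remains to consider the case where $e$ is a star edge. Since $R\ge1$, the chain at its outer end $u$ belongs to $\Lambda$. Since $m\ge2$, the other edges $f$ at $u$ are block edges or links. If $b$ is the bond of $e$ ending at $u$, then $a_b$ equals $\frac d2\psi_a(u)$ minus the other amplitudes arriving at $u$. Together with \eqref{vertex.eq}, this gives $w(e)\le C\sum_fw(f)$, and so $Q_e\le C\sum_fQ_f$.
\end{proof}

The next result holds for all lengths in $[1,\ell_*]$, whether or not they are rationally independent.

\begin{proposition}\label{stein.prop}
Let $H\subset\bbR$ be a finite union of bounded intervals. For $G=\Gamma[m]$, set $J=(\pi/L)H$ and $Y=\xi(J)$. As $n\to\infty$, uniformly in $\Gamma$ and the lengths,
\[
\bbP(Y=k)\to e^{-\abs H}\frac{\abs H^k}{k!}\quad(k=0,1,\dots),\qquad\operatorname{Var}Y\to\abs H.
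\]
\end{proposition}

\begin{proof}
In this proof the constants may also depend on $H$. Write $Y=\sum_eY_e$ with $Y_e=\ell_e\mu_e(J)$. By Corollary~\ref{avg.cor}, $Y_e\le C$, $\bbE Y_e\le C/n$ and $\bbE Y=\abs H$. Let $R=\lceil\frac1{10}\log_dn\rceil$, so that the error in Proposition~\ref{local.prop} is at most $Cn^{-3}$. Define
\[
N_e:=\sum_{r(e,e')\le R}Y_{e'},\qquad F_e:=\sum_{r(e,e')>R}\ell_{e'}\mu_{e'}^{(R)}(J).
\]
Then $F_e$ does not depend on $\theta_e$, and
\begin{equation}\label{near.far}
\bbE\abs{Y-N_e-F_e}\le Cn^{-2},\qquad\bbE N_e\le Cn^{-9/10}.
\end{equation}
We claim that, uniformly in $e$,
\begin{equation}\label{one}
\bbE\bigl[Y_e\abs{N_e-1}\bigr]=o(1/n).
\end{equation}

If $x\in J$ is an atom of $\mu_e$, then $\xi\{x\}\ge1$, and \eqref{sum.rule} gives
\[
(1-N_e)_+\le\sum_{r(e,e')>R}\ell_{e'}\mu_{e'}\{x\}.
\]
Multiply by $\ell_e\mu_e\{x\}$ and sum over $x\in J$. All atoms of the edge measures have mass at most $10$, so \eqref{wedge.bd} yields
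\[
\bbE[Y_e(1-N_e)_+]\le C\sum_{r(e,e')>R}\bbE\,(\mu_e\wedge\mu_{e'})(J)\le\frac Cn\sum_{r>R}d^{-6r}=o(1/n).
\]

For the other half of \eqref{one}, let $\Lambda=\Lambda_{2R}(e)$, so that $\abs\Lambda\le Cn^{1/5}$. If $r(e,e')\le R$, two applications of Proposition~\ref{local.prop} give $\bbE\abs{\mu_{e'}(J)-\mu^\Lambda_{e'}(J)}\le Cn^{-3}$. By \eqref{sum.rule} for $\Lambda$,
\[
(N_e-1)_+\le(\xi^\Lambda(J)-1)_++\ell_*\sum_{r(e,e')\le R}\abs{\mu_{e'}(J)-\mu^\Lambda_{e'}(J)}.
\]
Since $Y_e\le C$ and $\xi^\Lambda(J)\le C\abs\Lambda$, it follows that
\[
\bbE[Y_e(N_e-1)_+]\le\ell_*\,\bbE\bigl[\mu_e^\Lambda(J)(\xi^\Lambda(J)-1)_+\bigr]+Cn^{-2}.
\]
The set $J$ lies in an interval of length $C/n$, so this is $o(1/n)$ by Proposition~\ref{pair.prop}. This proves \eqref{one}.

Now let $g$ be a function on $\bbR$ with Lipschitz constant one. By \eqref{near.far} and \eqref{one},
\[
\bbE[Y_eg(Y)]=\bbE[Y_eg(F_e+1)]+o(1/n).
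\]
Averaging first over $\theta_e$, Corollary~\ref{avg.cor} shows that the expectation on the right equals $\bbE Y_e\,\bbE g(F_e+1)$. By \eqref{near.far}, $\bbE g(F_e+1)=\bbE g(Y+1)+o(1)$. Summing over $e$, we obtain
\[
\bbE[Yg(Y)]=\abs H\,\bbE g(Y+1)+o(1).
\]
The choice $g(y)=y$ gives the variance. The choice $g(y)=(1-\abs{y-k-1})_+$ gives
\[
(k+1)\,\bbP(Y=k+1)=\abs H\,\bbP(Y=k)+o(1).
\]
The laws of $Y$ are tight because $\bbE Y=\abs H$, and this recursion identifies every limit as the Poisson law.
\end{proof}

We now return to the spectrum of the Laplacian. Let
\[
\calN_H(y):=\#\{j:\hat\sigma_j\in y+H\},\qquad\langle F\rangle:=\lim_{T\to\infty}\frac1T\int_0^TF(y)\,dy.
\]

\begin{theorem}\label{poisson.thm}
Let $\Gamma$ run through a sequence of connected $d$-regular graphs with $n\to\infty$, and give each $\Gamma[m]$ rationally independent lengths in $[1,\ell_*]$. For every finite union $H$ of bounded intervals and every $k\ge0$,
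\[
\langle1_{\{\calN_H=k\}}\rangle\to e^{-\abs H}\frac{\abs H^k}{k!},\qquad\bigl\langle(\calN_H-\abs H)^2\bigr\rangle\to\abs H.
\]
For every $y>0$, the upper and lower densities of $\{j:\hat\sigma_{j+1}-\hat\sigma_j>y\}$ both tend to $e^{-y}$.
\end{theorem}

\begin{proof}
Since $\calN_H$ is integer-valued, the first two limits follow from Lemma~\ref{erg.lemma} and Proposition~\ref{stein.prop}. For the third, $\hat\sigma_N/N\to1$ implies that
\[
p(y):=\langle1_{\{\calN_{[0,y]}=0\}}\rangle=\lim_{N\to\infty}\frac1N\sum_{j=1}^N(\hat\sigma_{j+1}-\hat\sigma_j-y)_+.
\]
For $0<\varepsilon<y$, both densities therefore lie between $(p(y)-p(y+\varepsilon))/\varepsilon$ and $(p(y-\varepsilon)-p(y))/\varepsilon$. We have shown that $p(y)\to e^{-y}$. Let $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\section{Application to expander graphs}\label{exp.sec}

Up to this point $\Gamma$ has been arbitrary. We now check that expansion of $\Gamma$ gives a uniform gap for the classical chain on $\Gamma[m]$.

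\begin{lemma}\label{gap.lemma}
Suppose that the second largest adjacency eigenvalue of $\Gamma$ is at most $d-\gamma$, with $\gamma>0$. Then $\Delta(\Gamma[m])\ge c$, where $c>0$ depends only on $d$, $m$ and $\gamma$.
\end{lemma}

\begin{proof}
For a real function $f$ on the vertices of $G=\Gamma[m]$, let
\[
\mathcal E_\pm(f):=\sum_{uu'}(f(u)\pm f(u'))^2,
\]
summed over the edges of $G$. Let $\bar f$ be the mean of $f$ over the vertices of $\Gamma$. The hypothesis, with Cauchy-Schwarz along each subdivided edge, gives
\[
\sum_{v\in\Gamma}(f(v)-\bar f)^2\le\gamma^{-1}(m+1)\,\mathcal E_-(f).
\]
Each vertex of $G$ is joined to a vertex of $\Gamma$ by a path of bounded length, and each edge lies on boundedly many of these paths. Thus $\norm f^2\le\norm{f-\bar f}^2\le C\mathcal E_-(f)$ when $f$ has mean zero on $G$.

Since the blocks contain triangles, each vertex $u$ also lies on a closed walk of bounded odd length. The alternating sum of the terms $f(u')+f(u'')$ over the edges of this walk is $2f(u)$, so $\norm f^2\le C\mathcal E_+(f)$. These two bounds show that the adjacency matrix of $G$, divided by $d$, has norm $\nu\le1-c$ on functions of mean zero.

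Let $\Pi_+$ and $\Pi_-$ be the orthogonal projections onto functions of a bond that depend only on its final or initial vertex, respectively. On functions of mean zero, $\norm{\Pi_-\Pi_+}=\nu$. By \eqref{S.def}, $M$ is the composition of bond reversal with $M_+$, where
\[
M_\pm:=\tfrac4d\,\Pi_\pm+\bigl(1-\tfrac4d\bigr)I.
\]
Hence $M^2=M_-M_+$. With $\lambda=\abs{1-4/d}<1$ we can write $M_\pm=(1-\lambda)\Pi_\pm+\lambda O_\pm$, where $O_\pm=I$ for $d\ge4$ and $O_\pm=2\Pi_\pm-I$ for $d=3$. All of these operators are contractions that preserve the functions of mean zero. On that subspace,
\[
\norm{M^2}\le1-(1-\lambda)^2(1-\nu).\qedhere
\]
\end{proof}

For each $d\ge3$ there are arbitrarily large simple $d$-regular graphs that satisfy the hypothesis of Lemma~\ref{gap.lemma} with a fixed $\gamma$; see, for example, \cite{Friedman}. Combining the lemma with Theorem~\ref{poisson.thm} and Corollary~\ref{qe.cor} gives the counterexample.

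\begin{theorem}\label{main.thm}
For every $d\ge3$ there is a sequence of connected, simple, $d$-regular graphs $G_i$, with $E\to\infty$ and $\inf_i\Delta(G_i)>0$, such that the following hold for every $\ell_*>1$ and every choice of rationally independent lengths in $[1,\ell_*]$.
\begin{enumerate}
\item The counting statistics and the spacing distribution of the Kirchhoff Laplacian converge to those of the Poisson process.
\item The number variance on an interval of length $y$ converges to $y$.
\item The quantum variance stays bounded away from zero for some sequence of observables with values $\pm1$.
\end{enumerate}
\end{theorem}

The number variance of each Gaussian ensemble grows like $\log y$. Tanner's conjecture thus fails already for the two-point function.

The same graphs give a counterexample for matrix ensembles. If all $\ell_e=1$, then $\xi$ counts the points $x$ for which $e^{-ix}$ is an eigenvalue of $D(\theta)S$. Proposition~\ref{stein.prop} then says that the rescaled eigenphases of $D(\theta)S$ have Poisson statistics. This persists when time-reversal symmetry is broken.

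\begin{corollary}
Let $S$ be the bond scattering matrix of $G_i$, and let $D$ be diagonal, with an independent uniform phase on each bond. Then the conclusions of Proposition~\ref{stein.prop} hold for the eigenphases of $DS$.
\end{corollary}

\begin{proof}
The proofs in \S\S\ref{chain.sec}--\ref{eigf.sec} up to Lemma~\ref{overlap.lemma}, and that of Proposition~\ref{stein.prop}, apply with $\theta_e$ read as the pair of phases on $e$. In Proposition~\ref{chain.prop}, $w^2$ becomes the product of the two bond factors of the link. Only Proposition~\ref{pair.prop} needs a different proof.

Split $\mu_e=\mu_b+\mu_{\bar b}$ according to the two terms in its definition. The proof of Proposition~\ref{trace.prop} gives \eqref{trace} for $\mu_b$, with $K_{bb}-\frac12$ in place of $\Phi_e$. The average of $\mu_b$ over $\theta_b$ is therefore $dx/2\pi$. Let $\xi'$ be the counting measure of $\Lambda$ with $\theta_b$ replaced by an independent copy. This is a change of rank one, so Lemma~\ref{rank.lemma} gives
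\[
\bbE\bigl[\mu_b^\Lambda(J)(\xi^\Lambda(J)-1)_+\bigr]\le\bbE\bigl[\mu_b^\Lambda(J)\,\xi'(J)\bigr]\le C\abs J^2\abs\Lambda.\qedhere
\]
\end{proof}

\begin{example}
Take $d=3$, and consider any unitary matrix whose entries have the same moduli as those of $S$. In the $3\times3$ submatrix at a vertex, orthogonality of two rows says that three numbers with moduli $\frac29,\frac29,\frac49$ sum to zero. This determines the submatrix up to phases on its rows and columns. Every such matrix is therefore diagonally conjugate to one of the form $DS$. For cubic graphs, the corollary thus covers the full ensemble of unitary matrices with prescribed moduli considered in \cite{Tanner}.
\end{example}

\end{document}
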